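\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline\Omega}
\newcommand{\one}{\mathbf 1}

\title{Coalescence into a Single Dirac Singularity in the Parabolic-Elliptic Keller-Segel System in Dimensions $n\ge3$ without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Keller-Segel system
\[
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad v=K*u,
\]
with the Newtonian kernel $K$ in dimensions $n\ge3$, assuming neither symmetry nor smallness. We continue solutions beyond blow-up as sums of a diffusing density and a non-diffusing aggregated measure, and we determine their final state. In $\R^n$, every such solution of mass $m$ satisfies
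\[
\big\|u(t)-\theta_\infty\delta_{X(t)}-(m-\theta_\infty)G_t\big\|_{TV}\to0\qquad\text{as }t\to\infty,
\]
where $G_t$ is the heat kernel and $\theta_\infty<m$ is the total mass that ever aggregates. Thus, whatever the number and shape of the singularities, the aggregated mass ends in one Dirac mass. In a bounded convex domain we obtain a solution which either remains an integrable function forever or concentrates its entire mass in one Dirac mass. An explicit open condition on the initial data guarantees that a Dirac mass forms.
\end{abstract}

\noindent\textbf{Keywords:} chemotaxis, Keller-Segel system, continuation beyond blow-up, Dirac mass, large time behavior

\noindent\textbf{MSC (2020):} 35B40, 35B44 (primary); 35A01, 35D30, 35R06, 92C17 (secondary)

\section{Introduction}

The Keller-Segel system (\cite{KS}) describes cells which move randomly and climb the gradient of a signal that they produce themselves. If the signal equilibrates instantaneously (\cite{JL}), the same equations govern a cloud of self-gravitating Brownian particles (\cite{BN,SC}). We consider them in the form
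\begin{equation}\label{KS}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v),\quad v=K*u,& x\in\Om,\ t>0,\\
(\nabla u-u\nabla v)\cdot\nu=0,& x\in\partial\Om,\ t>0,\\
u(x,0)=u_0(x),& x\in\Om.
\end{cases}
\end{equation}
Throughout, $n\ge3$, and $\Om$ is either $\R^n$ or a bounded convex domain with smooth boundary. Functions on $\Om$ are extended by zero, and $K(x)=\frac{|x|^{2-n}}{(n-2)\omega_n}$ with $\omega_n=|\partial B_1|$. We assume that
\begin{equation}\label{init}
0\le u_0\in L^1(\Om)\cap L^\infty(\Om),\qquad m:=\int_\Om u_0>0,\qquad \int_\Om|x|^2u_0<\infty .
\end{equation}

Sufficiently concentrated data blow up in finite time (\cite{Bi}), and they can do so in many ways. Radially decreasing solutions leave behind a profile bounded by $C|x|^{-2}$ (\cite{SW}), and for $n=3$ a self-similar blow-up of this kind is stable under nonradial perturbations (\cite{LZ}). Other radial solutions collapse along a spherical shell and carry a Dirac mass already at the blow-up time (\cite{HMV,CGMN}). Without radial symmetry, blow-up along a circle (\cite{HNS}) and anisotropic point singularities (\cite{CNNZ}) have been constructed.

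Much less is known about later times. In the plane, global measure-valued solutions were obtained in \cite{Po,DS,LSV}, and the motion of their atoms was studied formally in \cite{Ve}. That theory uses that $|x||\nabla K(x)|$ is bounded and that a singularity needs a minimal amount of mass. Both facts fail for $n\ge3$. In these dimensions, Sire and Chavanis (\cite{SC}) predicted from formal and numerical work on radial solutions that a Dirac peak appears after blow-up and swallows a confined cloud. Fl\"uchter (\cite{Fl}) proved such behavior for a class of radial solutions of the J\"ager-Luckhaus variant in a ball. His proof applies comparison arguments to the accumulated density, and radial symmetry fixes the position and shape of the singular part in advance. For nonradial data, Zhigun (\cite{Zh}) constructed global generalized supersolutions of fully parabolic systems. Hsieh and Yu (\cite{HY}) showed that global mild solutions in $\R^n$ approach the heat kernel, provided that their supremum tends to zero along a sequence of times.

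Our aim is to decide what becomes of a general solution. Its singular part might consist of many points, of filaments or of sheets, and it is not clear beforehand that Dirac masses play a distinguished role.

The solution concept is modeled on the picture in \cite{SC}: a point mass $\theta$ at $X$ does not diffuse, and it absorbs the surrounding density $\rho$ at the rate $\theta'=\theta\rho(X)$. Writing $u=\rho+\sigma$ with the aggregated part $\sigma$, this formally means
\begin{equation}\label{formal}
\rho_t=\Delta\rho-\nabla\cdot(\rho\nabla v)-\rho\sigma,\qquad \sigma_t=-\nabla\cdot(\sigma\nabla v)+\rho\sigma .
\end{equation}
The first equation is equivalent to $\rho_t+\nabla v\cdot\nabla\rho=\Delta\rho+\rho^2$. We retain consequences of \eqref{formal} which are meaningful for an arbitrary measure $\sigma$. We write $\|\cdot\|$ for the total variation norm, which for functions is the $L^1$ norm, and $\|\cdot\|_p$ for the $L^p$ norm. We also set
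\[
E(\mu):=\frac1{\omega_n}\iint_{x\ne y}|x-y|^{2-n}\,d\mu(x)\,d\mu(y).
\]

\begin{definition}\label{def}
Let $J\subset[0,\infty)$ contain $0$ and have a complement of measure zero. Let $(\rho(t),\sigma(t))_{t\in J}$ be a weakly measurable family of nonnegative functions $\rho(t)\in L^1(\Om)$ and nonnegative measures $\sigma(t)$ on $\bom$, with $\rho(0)=u_0$ and $\sigma(0)=0$. Put
\[
u:=\rho+\sigma,\qquad v:=K*u,\qquad \theta(t):=\max_{x}u(t)(\{x\}).
\]
We call $(\rho,\sigma)$ a two-phase solution of \eqref{KS} if the following hold for all $s<t$ in $J$.
\begin{itemize}
\item[(S1)] $\|u(t)\|=m$, \ $\|\sigma(s)\|\le\|\sigma(t)\|$ \ and \ $\theta(s)\le\theta(t)$.
\item[(S2)] For all $a\in\bom$,
\begin{equation}\label{virial}
\Big[\int|x-a|^2du\Big]_s^t+\int_s^tE(u)\le2n\int_s^t\|\rho\| .
\end{equation}
Moreover, there is a positive semidefinite matrix-valued Radon measure $\mathcal R$ such that for all $\phi\in C_c^\infty(\Om\times(0,\infty))$,
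\[
\int_0^\infty\Big\{\int\phi_t\,du+\int\rho\Delta\phi+\frac12\iint_{x\ne y}\nabla K(x-y)\cdot\big(\nabla\phi(x)-\nabla\phi(y)\big)du\,du\Big\}=\int D^2\phi:d\mathcal R .
\]
\item[(S3)] Let $L>0$ satisfy $t-s\le\frac1{2L}$, and set $\lambda(\tau):=\frac L{1-L(\tau-s)}\in[L,2L]$, $w:=\min\{\rho,\lambda\}$ and $z:=u-w$. Then for all nonnegative $\zeta\in C_c^\infty(\bom\times[s,t])$ with $\partial_\nu\zeta=0$ on $\partial\Om$,
\[
\Big[\int w\zeta\Big]_s^t\ge\int_s^t\!\!\int w\,(\zeta_\tau+\Delta\zeta+\nabla v\cdot\nabla\zeta)-\int_s^t\lambda\int\zeta\,dz .
\]
\item[(S4)] Let $\psi\ge0$ be a bounded Borel function with compact support in $(0,\infty)$, and set
\[
\Phi_\psi(r):=\int_0^r(r-\xi)\psi(\xi)d\xi,\qquad f_\psi(r):=\int_0^r\xi\psi(\xi)d\xi,\qquad g_\psi(r):=\int_0^r\sqrt{\psi(\xi)}\,d\xi .
\]
Then $g_\psi(\rho)\in L^2((s,t);H^1(\Om))$ and
\[
\Big[\int\Phi_\psi(\rho)\Big]_s^t+\int_s^t\|\nabla g_\psi(\rho)\|_2^2\le\int_s^t\!\!\int f_\psi(\rho)\rho .
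\]
\end{itemize}
\end{definition}

\noindent\textbf{Remarks.}
\begin{itemize}
\item[(i)] A two-phase solution is always evaluated at times in $J$, and limits in time are taken along $J$.
\item[(ii)] The identity in (S2) is the sum of the equations \eqref{formal}, written in the symmetrized form with a defect measure known from \cite{Po,DS}. Conditions (S3) and (S4) are a supersolution and a subsolution property for the first equation in \eqref{formal}.
\item[(iii)] In our construction, the monotonicity of $\|\sigma\|$ is built into the approximation, whereas that of $\theta$ has to be proved. We do not claim uniqueness after blow-up, nor that $\mathcal R=0$, nor that $\sigma(t)$ is atomic or even singular at finite times. Limits of other regularizations are not treated.
\end{itemize}

Our main theorem describes the large time behavior of all solutions in the whole space. Here $G_t(x):=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$.

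\begin{theorem}\label{main}
Let $\Om=\R^n$ and assume \eqref{init}. Then \eqref{KS} has a two-phase solution. For every two-phase solution, the number $\theta_\infty:=\lim_{t\to\infty}\|\sigma(t)\|$ lies in $[0,m)$, and there are points $X(t)$ with $|X(t)|=o(\sqrt t)$ such that
\[
\big\|u(t)-\theta_\infty\delta_{X(t)}-(m-\theta_\infty)G_t\big\|\to0\qquad\text{as }t\to\infty .
\]
In particular, if $u(t_0)$ has a singular part of mass $M$ for some $t_0$, then the final Dirac mass is at least $M$.
\end{theorem}

In a bounded domain nothing can escape, and any amount of aggregation leads to total collapse. This is a nonradial counterpart of the complete absorption found in \cite{Fl}. Note that the signal in \eqref{KS} is the Newtonian potential, while in \cite{Fl} it solves a Neumann problem.

\begin{theorem}\label{bounded}
Let $\Om$ be a bounded convex domain with smooth boundary and assume \eqref{init}. Then \eqref{KS} has a two-phase solution for which either $\sigma\equiv0$, or there are points $X(t)\in\bom$ such that
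\[
\big\|u(t)-m\delta_{X(t)}\big\|\to0\qquad\text{as }t\to\infty .
\]
\end{theorem}

Two-phase solutions extend the classical one, and they form a Dirac mass for an open set of data.

\begin{proposition}\label{prop}
Assume \eqref{init} and let $(\rho,\sigma)$ be a two-phase solution.
\begin{itemize}
\item[(i)] If \eqref{KS} has a bounded weak solution $\tilde u\in C^0([0,T];L^1(\Om))\cap L^2((0,T);H^1(\Om))$, then $\sigma(t)=0$ and $\rho(t)=\tilde u(t)$ for $t\le T$.
\item[(ii)] Let $\delta\in(0,1)$, $a\in\bom$ and $r^2:=\frac1m\int|x-a|^2u_0$. If $m>2^nn\,\omega_n\delta^{-n/2}r^{n-2}$, then
\[
\theta(t)\ge(1-\delta)m\qquad\text{for all }t>T_0:=\frac{2^{n-1}\omega_nr^n}{\delta^{n/2}m}.
\]
\end{itemize}
\end{proposition}

\subsection{Ideas of the proofs}

No comparison principle is available, and the free energy equals $-\infty$ as soon as an atom is present. Our starting point is the second moment inequality \eqref{virial}, which is traditionally used to detect blow-up (\cite{Bi}). For $n\ge3$ it also bounds the interaction energy $E(u)$, and $E(\mu)$ vanishes only if $\mu$ is a multiple of one Dirac mass.

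The difficulty lies in the right-hand side of \eqref{virial}. Aggregates at distance $R$ have an energy of order $R^{2-n}$, which for large $R$ is outweighed by a tiny amount of diffusing mass. It is therefore not enough to know that the dense part of $\rho$ is small. The key estimate, Lemma \ref{slaving}, shows that in time average the mass of $\rho$ above a small level $L$ is at most $C/|\ln L|$ times its own interaction energy, up to a controlled error. Its diffusion can thus be absorbed into the left-hand side.

This estimate is used twice. Together with (S3), it first shows that $\rho$ approaches a multiple of the heat kernel (Lemma \ref{heat}). That Gaussian accounts for the entire linear growth of the second moment, so at a late time $s$ the remaining mass has second moment $o(s)$. We then follow this remainder over a time interval of length $\gamma s^{n/2}$ with small $\gamma$, and find that it must be close to one atom at some time (Lemma \ref{coalesce}).

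In bounded domains the task is instead to show that $\sigma$, whatever its shape, keeps capturing the density. We apply a logarithmic estimate in the spirit of Nash (\cite{Na}) to the capture probability. The singular drift generated by $\sigma$ enters it with a favorable sign (Lemma \ref{absorb}).

\section{Approximate problems and solution construction}

Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $n$, $m$ and $\Om$. We use two elementary inequalities. Splitting the kernel at a suitable radius gives
\begin{equation}\label{field}
\big\||\nabla K|*w\big\|_\infty\le C\|w\|_\infty^{1-\frac1n}\|w\|^{\frac1n}\qquad\text{for }0\le w\in L^1\cap L^\infty .
\end{equation}
Let $\iota:=0$ if $\Om=\R^n$ and $\iota:=1$ otherwise. For functions $h\ge0$ we have $E(h)=(n-2)\|\nabla K*h\|_{L^2(\R^n)}^2$. Using an extension operator and the Poincar\'e inequality if $\iota=1$, we obtain
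\begin{equation}\label{pair}
\int_\Om fh\le C_0\big(\|\nabla f\|_2+\iota\|f\|\big)E(h)^{\frac12}\qquad\text{for }0\le f\in H^1(\Om),\ 0\le h\in L^1(\Om).
\end{equation}

We regularize the force on two scales, $\eps$ and $\eps^2$. Between them its modulus is essentially constant, which will keep atoms from being torn apart. For $\eps\in(0,\frac19)$ let
\[
\varphi_\eps(r):=\frac1{\omega_n}\,\frac r{\sqrt{r^2+\eps^4}}\,(r^2+\eps^2)^{-\frac{n-1}2},\qquad F_\eps(x):=-\varphi_\eps(|x|)\frac x{|x|},\qquad \eta_\eps:=-\nabla\cdot F_\eps,
\]
and put $W_\eps(x):=|x|\varphi_\eps(|x|)$ and $E_\eps(\mu):=\iint W_\eps(x-y)\,d\mu\,d\mu$.

\begin{lemma}\label{kernel}
The field $F_\eps$ is smooth and bounded with bounded derivatives, and it has the following properties.
\begin{itemize}
\item[(a)] $\eta_\eps$ is a radial probability density, $F_\eps=\eta_\eps*\nabla K$ and $|F_\eps|\le|\nabla K|$. As $\eps\searrow0$, we have $\eta_\eps\rightharpoonup\delta_0$, and $F_\eps\to\nabla K$ locally uniformly in $\R^n\setminus\{0\}$.
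\item[(b)] $W_\eps(x)\ge c|x|^{2-n}$ for $|x|\ge\eps$, and $\varphi_\eps\ge c\eps^{1-n}$ on $[\eps^2,\eps]$.
\item[(c)] $\varphi_\eps(r)/r$ is decreasing, and $(F_\eps(x)-F_\eps(y))\cdot(x-y)\le C\eps^{-n}|x-y|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\int_{B_r}\eta_\eps=\omega_nr^{n-1}\varphi_\eps(r)$ increases from $0$ to $1$, and it tends to $1$ for fixed $r$ as $\eps\searrow0$. With Newton's theorem this gives (a). Part (b) and the first claim in (c) are evident from the formula. The symmetric matrix $DF_\eps$ has the eigenvalues $-\varphi_\eps/r\le0$ and $-\varphi_\eps'\le\frac{n-1}{\omega_n}r(r^2+\eps^2)^{-\frac{n+1}2}\le C\eps^{-n}$, which gives the second claim.
\end{proof}

In the approximate problem, cells lose their random motility when they meet aggregated cells or when their density exceeds $1/\eps$. This resembles the sink particles used in simulations of gravitational collapse (\cite{BBP}). We consider
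\begin{equation}\label{approx}
\begin{cases}
\rho_{\eps t}=\Delta\rho_\eps-\nabla\cdot(\rho_\eps b_\eps)-\beta_\eps\rho_\eps&\text{in }\Om\times(0,\infty),\\
\sigma_{\eps t}=-\nabla\cdot(\sigma_\eps b_\eps)+\beta_\eps\rho_\eps&\text{in }\R^n\times(0,\infty),\\
(\nabla\rho_\eps-\rho_\eps b_\eps)\cdot\nu=0&\text{on }\partial\Om\times(0,\infty),\\
\rho_\eps(0)=u_0,\quad\sigma_\eps(0)=0,
\end{cases}
\end{equation}
where
\[
u_\eps:=\rho_\eps+\sigma_\eps,\qquad b_\eps:=F_\eps*u_\eps,\qquad\beta_\eps:=\eta_\eps*\sigma_\eps+2\big(\rho_\eps-\tfrac1\eps\big)_+ .
\]

\begin{lemma}\label{approxlem}
Let $\eps<\min\{\frac19,\|u_0\|_\infty^{-1}\}$. Then \eqref{approx} has a global nonnegative solution with $\rho_\eps\in C^0([0,\infty);L^1(\Om))\cap C^{2,1}(\bom\times(0,\infty))$ and with $\sigma_\eps$ supported in $\bom$. It satisfies $\|u_\eps\|=m$ and $\rho_\eps\le\frac2\eps$, and $\|\sigma_\eps\|$ is nondecreasing. For all $0\le s<t$:
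\begin{itemize}
\item[(a)] \eqref{virial} holds with $E_\eps$ in place of $E$, and $E(\rho_\eps)\le C(E_\eps(u_\eps)+1)$;
\item[(b)] $\rho_\eps$ satisfies (S4);
\item[(c)] if $2L+1\le\frac1\eps$, then $w_\eps:=\min\{\rho_\eps,\lambda\}$ satisfies (S3) with $b_\eps$ in place of $\nabla v$ and $\eta_\eps*(u_\eps-w_\eps)$ in place of $z$.
\end{itemize}
\end{lemma}

\begin{proof}
We omit the index $\eps$. By convexity, the field generated by any nonnegative measure on $\bom$ satisfies
\begin{equation}\label{inward}
b\cdot\nu\le0\qquad\text{on }\partial\Om,
\end{equation}
so its flow maps $\bom$ into itself. The coefficients $b$ and $\eta*\sigma$ are smooth in $x$. Together with their derivatives, they depend Lipschitz continuously on $(\rho,\sigma)$ in the bounded Lipschitz distance. For given coefficients we solve the semilinear parabolic equation for $\rho$, and then the equation for $\sigma$ along characteristics. The contraction principle and standard parabolic theory (\cite{LSU}) yield a local solution. It is nonnegative, conserves $\|u\|$, and has nondecreasing $\|\sigma\|$. Since $\nabla\cdot b=-\eta*u$, we have
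\begin{equation}\label{nondiv}
\rho_t+b\cdot\nabla\rho-\Delta\rho=\rho\,(\eta*\rho)-2\rho\big(\rho-\tfrac1\eps\big)_+,
\end{equation}
and $\partial_\nu\rho\le0$ by \eqref{inward}. As $\eta*\rho\le\|\rho\|_\infty$, the maximum principle gives $\rho\le\frac2\eps$. Hence the solution is global.

(a) For $\phi\in C^2(\bom)$ with bounded second derivatives, the oddness of $F$ gives
\begin{equation}\label{sym}
\frac d{dt}\int\phi\,du=\int\rho\Delta\phi-\int_{\partial\Om}\rho\,\partial_\nu\phi+\frac12\iint F(x-y)\cdot\big(\nabla\phi(x)-\nabla\phi(y)\big)du\,du .
\end{equation}
The choice $\phi=|x-a|^2$, for which $\partial_\nu\phi\ge0$, proves the first claim. By Lemma \ref{kernel}(b), pairs with $|x-y|\ge\eps$ contribute at most $CE_\eps(u)$ to $E(\rho)$. The other pairs contribute at most $C\eps^2\|\rho\|_\infty\le C$.

(b) We have $\Phi_\psi''=\psi$ and $f_\psi(r)=r\Phi_\psi'(r)-\Phi_\psi(r)$. Testing the equation for $\rho$ by $\Phi_\psi'(\rho)$ and using \eqref{inward}, we find
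\begin{align*}
\frac d{dt}\int\Phi_\psi(\rho)+\|\nabla g_\psi(\rho)\|_2^2&=\int b\cdot\nabla f_\psi(\rho)-\int\beta\rho\,\Phi_\psi'(\rho)\\
&\le\int f_\psi(\rho)\,(\eta*u-\beta)\le\int f_\psi(\rho)\,(\eta*\rho).
\end{align*}
Since $f_\psi$ is nondecreasing,
\[
\int f_\psi(\rho)(\rho-\eta*\rho)=\frac12\iint_{\R^n\times\R^n}\eta(x-y)\big(f_\psi(\rho(x))-f_\psi(\rho(y))\big)\big(\rho(x)-\rho(y)\big)\ge0,
\]
and (S4) follows.

(c) Let $H_k$ be smooth and concave with $H_k(\xi)=\xi$ for $\xi\le0$ and $H_k'=0$ on $[\frac1k,\infty)$. Put $w_k:=\lambda+H_k(\rho-\lambda)$. By \eqref{nondiv} and $\lambda'=\lambda^2$,
\[
\partial_tw_k+b\cdot\nabla w_k-\Delta w_k\ge H_k'\,\rho\,(\eta*\rho)+(1-H_k')\lambda^2\ge w\,(\eta*w).
\]
The last term in \eqref{nondiv} does not appear because $H_k'(\rho-\lambda)=0$ where $\rho\ge\frac1\eps$. Therefore
\[
\partial_tw_k+\nabla\cdot(w_kb)-\Delta w_k\ge w\,(\eta*w)-w_k\,(\eta*u).
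\]
As $k\to\infty$, the right-hand side tends to $-w\,\eta*(u-w)\ge-\lambda\,\eta*(u-w)$. On the boundary, $(\nabla w_k-w_kb)\cdot\nu=(\rho H_k'-w_k)\,b\cdot\nu\ge0$, because $w_k$ is a concave function of $\rho$ that vanishes at $\rho=0$. Testing by $\zeta$ and letting $k\to\infty$ proves (c).
\end{proof}

The next estimate turns a bound on the interaction energy into equi-integrability of the density. It rests on a truncation of the type used for equations with measure data (\cite{BG}).

\begin{lemma}\label{loglem}
Let $\rho\ge0$ satisfy (S4) and $\|\rho\|\le m$. Then for all $\ell>0$,
\[
\int_s^t\!\!\int\rho\ln_+\frac\rho\ell\le\frac{\|(\rho(s)-\ell)_+\|}\ell+\iota\frac{m^2}{\ell^2}(t-s)+2C_0^2\int_s^tE(\rho\one_{\{\rho>\ell\}}).
\]
\end{lemma}

\begin{proof}
Take $\psi(\xi)=\xi^{-2}\one_{[\ell,e^k\ell]}(\xi)$. Then
\[
f_\psi(r)=g_\psi(r)=\min\Big\{\ln_+\frac r\ell,k\Big\}\le\frac r\ell\qquad\text{and}\qquad0\le\Phi_\psi(r)\le\frac{(r-\ell)_+}\ell .
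\]
Let $A:=\|(\rho(s)-\ell)_+\|/\ell$ and $Y:=\int_s^t\int f_\psi(\rho)\rho<\infty$. By (S4) we have $\int_s^t\|\nabla f_\psi(\rho)\|_2^2\le A+Y$. Hence \eqref{pair} and Young's inequality give
\[
Y\le\frac12(A+Y)+\frac\iota2\,\frac{m^2}{\ell^2}(t-s)+C_0^2\int_s^tE(\rho\one_{\{\rho>\ell\}}).
\]
We absorb $\frac12Y$ and let $k\to\infty$.
\end{proof}

We can now extract a convergent sequence.

\begin{lemma}\label{compact}
Along a sequence $\eps\searrow0$, we have $u_\eps(t)\to u(t)$ narrowly and with second moments for every $t\ge0$, and $\rho_\eps\to\rho$ in $L^1(\Om\times(0,T))$ for every $T$. There is a set $J\ni0$ of full measure such that
\begin{equation}\label{Jdef}
\rho_\eps(t)\to\rho(t)\text{ in }L^1(\Om)\quad\text{and}\quad\liminf_{\eps}E_\eps(u_\eps(t))<\infty\qquad\text{for all }t\in J .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{approxlem}(a), the second moments of $u_\eps$ on $[0,T]$ and the integrals $\int_0^TE_\eps(u_\eps)$ and $\int_0^TE(\rho_\eps)$ are bounded independently of $\eps$. For $\phi\in C_c^2(\bom)$ with $\partial_\nu\phi=0$, \eqref{sym} thus shows that $\int\phi\,du_\eps$ is bounded in $BV(0,T)$. Helly's theorem, applied to a countable uniformly dense family of such $\phi$, gives narrow convergence for every $t$.

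If $\Om=\R^n$, let $\phi\ge0$ be smooth and convex with bounded second derivatives, with $\phi=0$ on $B_1$ and $\phi\ge|x|^2$ outside $B_2$. For $\phi_R:=R^2\phi(\cdot/R)$ the last term in \eqref{sym} is nonpositive, so
\[
\int\phi_R\,du_\eps(t)\le\int\phi_Ru_0+C\int_0^tu_\eps(\{|x|>R\}).
\]
This tends to $0$ as $R\to\infty$, uniformly in $\eps$. Hence the second moments converge.

Lemma \ref{loglem} with $\ell=\|u_0\|_\infty$ shows that
\begin{equation}\label{equi}
\sup_\eps\int_0^T\!\!\int_{\{\rho_\eps>L\}}\rho_\eps\to0\qquad\text{as }L\to\infty .
\end{equation}
Fix $L$ and an interval $I=(s,s+\frac1{2L})$, and let $w_\eps$ be as in Lemma \ref{approxlem}(c). The distribution
\[
\partial_tw_\eps-\Delta w_\eps+\nabla\cdot(w_\eps b_\eps)+\lambda\,\eta_\eps*(u_\eps-w_\eps)
\]
is nonnegative in $\Om\times I$, and $w_\eps b_\eps$ is bounded in $L^1$ by \eqref{field}. This distribution is therefore a measure whose mass on compact sets is bounded independently of $\eps$. For $\chi\in C_c^\infty(\Om\times I)$ it follows that $(\partial_t-\Delta)(\chi w_\eps)=\alpha_\eps+\nabla\cdot j_\eps$, with measures $\alpha_\eps$ and $j_\eps$ of bounded total variation. The heat kernel and its gradient belong to $L^1(\R^n\times(0,T'))$ for all $T'$. By Duhamel's formula and the Kolmogorov-Riesz theorem, $(\chi w_\eps)$ is relatively compact in $L^1$.

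Being bounded and tight, $(w_\eps)$ is then relatively compact in $L^1(\Om\times I)$. Finitely many such intervals cover $(0,T)$, and $0\le\rho_\eps-w_\eps\le\rho_\eps\one_{\{\rho_\eps>L\}}$. By \eqref{equi}, $(\rho_\eps)$ is relatively compact in $L^1(\Om\times(0,T))$. A further subsequence and Fatou's lemma give \eqref{Jdef}.
\end{proof}

An atom of the limit comes from a cluster of diameter much smaller than $\eps$, and no tidal force can break up such a cluster. We show this by following the diameter, as is customary for aggregation equations (cf.\ \cite{BCL}).

\begin{lemma}\label{atoms}
The limit from Lemma \ref{compact} satisfies $\theta(s)\le\theta(t)$ for $s<t$ in $J$.
\end{lemma}

\begin{proof}
Suppose that $\vartheta:=u(s)(\{a\})>0$. We pass to a subsequence along which $E_\eps(u_\eps(s))$ is bounded. Since $\sigma_\eps(s)\to u(s)-\rho(s)$ narrowly, there are $r_\eps\to0$ such that the restriction $\mu_\eps$ of $\sigma_\eps(s)$ to $B_{r_\eps}(a)$ has mass at least $\vartheta-o(1)$. Put $d:=\eps^{3/2}$. For $d\le|x|\le2r_\eps$, Lemma \ref{kernel}(b) gives
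\[
W_\eps(x)\ge c\min\big\{\eps^{\frac52-n},(2r_\eps)^{2-n}\big\}\to\infty .
\]
Hence $\iint_{|x-y|>d}d\mu_\eps\,d\mu_\eps\to0$, and some closed ball $A_s$ of radius $d$ satisfies $\sigma_\eps(s)(A_s)\ge\vartheta-o(1)$. Let $A_\tau$ be its image under the flow of $b_\eps$ from time $s$ to time $\tau$. The source in the equation for $\sigma_\eps$ is nonnegative, so
\begin{equation}\label{cluster}
\sigma_\eps(\tau)(A_\tau)\ge\sigma_\eps(s)(A_s)\ge\vartheta-o(1)\qquad\text{for all }\tau\ge s .
\end{equation}

Suppose that the diameter of $A_\tau$ reaches $D:=3d\in[\eps^2,\eps]$ for the first time at $\tau$. Choose $x,y\in A_\tau$ with $x-y=De$ and $|e|=1$. Then $e\cdot(b_\eps(x)-b_\eps(y))\ge0$. For $\xi\in A_\tau$, both $|x-\xi|$ and $|\xi-y|$ are at most $D$, so $e\cdot(x-\xi)\ge0$ and $e\cdot(\xi-y)\ge0$. Since $\varphi_\eps(r)/r$ is decreasing,
\[
e\cdot\big(F_\eps(x-\xi)-F_\eps(y-\xi)\big)\le-\frac{\varphi_\eps(D)}D\,e\cdot\big((x-\xi)+(\xi-y)\big)=-\varphi_\eps(D).
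\]
For all other $\xi$, the left-hand side is at most $C\eps^{-n}D$ by Lemma \ref{kernel}(c). Integrating against $u_\eps(\tau)$, we obtain
\[
0\le-c\,(\vartheta-o(1))\,\eps^{1-n}+C\eps^{\frac32-n},
\]
which is false for small $\eps$.

Thus $\operatorname{diam}A_t\le3d\to0$. By \eqref{cluster} and tightness, the sets $A_t$ converge to a point $a'$ along a subsequence, and $u(t)(\{a'\})\ge\vartheta$.
\end{proof}

\begin{lemma}\label{exist}
With $u$, $\rho$ and $J$ from Lemma \ref{compact} and $\sigma:=u-\rho$, the pair $(\rho,\sigma)$ is a two-phase solution.
\end{lemma}

\begin{proof}
Property (S1) follows from Lemmas \ref{approxlem} and \ref{atoms}. Inserting continuous cutoff functions that vanish near the diagonal, we see that $E(u(\tau))\le\liminf E_\eps(u_\eps(\tau))$. With Fatou's lemma this gives \eqref{virial}.

The time integral of the last term in \eqref{sym} equals $-\int D^2\phi:d\mathcal T_\eps$, where
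\[
\mathcal T_\eps:=\frac12\iint W_\eps(x-y)\frac{(x-y)\otimes(x-y)}{|x-y|^2}\int_0^1\delta_{y+r(x-y)}\,dr\,du_\eps(x)\,du_\eps(y)\,dt .
\]
These measures are positive semidefinite, and their traces have mass $\frac12\int_0^TE_\eps(u_\eps)$ on $\bom\times(0,T)$. Let $\mathcal T_\infty$ be a weak-$*$ limit point. Let $\mathcal T$ be the corresponding integral over $x\ne y$ for $u$ and the kernel $|x-y|^{2-n}/\omega_n$. The same cutoff argument shows that $\mathcal R:=\mathcal T_\infty-\mathcal T$ is positive semidefinite, which proves (S2).

For each $\tau$, Lemma \ref{kernel}(a) implies that $b_\eps(\tau)\to\nabla v(\tau)$ in $L^1_{loc}$, with local norms bounded uniformly in $\tau$. The functions $w_\eps$ are bounded and converge in $L^1$, and $\eta_\eps*(u_\eps-w_\eps)\to z$ narrowly for $\tau\in J$. Hence Lemma \ref{approxlem}(c) gives (S3). Finally, $\Phi_\psi$, $g_\psi$ and $r\mapsto rf_\psi(r)$ are Lipschitz continuous, so (S4) follows from Lemma \ref{approxlem}(b) by weak lower semicontinuity.
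\end{proof}

\section{Collapse into Dirac singularity}

From now on, $(\rho,\sigma)$ is an arbitrary two-phase solution, except in Subsection \ref{secbounded}. If $\Om=\R^n$, we shall use (S3) for smooth $\zeta\ge0$ with
\[
|\zeta|+|\zeta_\tau|\le C(1+|x|^2),\qquad|\nabla\zeta|\le C(1+|x|),\qquad|D^2\zeta|\le C .
\]
This is justified by cutting off. Indeed, the second moment of $u$ is locally bounded in time by \eqref{virial}. So is $\iint(1+|x|+|y|)|\nabla K(x-y)|w(x)\,dx\,du(y)$, by \eqref{field} and the inequality $|x||\nabla K(x-y)|\le(1+|y|)|\nabla K(x-y)|+\frac1{\omega_n}$.

We first check that nothing aggregates while the density is bounded.

\begin{lemma}\label{consistent}
If $\sigma(s)=0$ and $\rho(s)\le L$, then on $[s,s+\frac1{2L})$ we have $\sigma=0$ and $\rho\le2L$, and $\rho$ is the unique bounded weak solution with initial value $\rho(s)$.
\end{lemma}

\begin{proof}
Taking $\zeta=1$ in (S3) gives $\|z(t)\|\le\int_s^t\lambda\|z\|$, so $z=0$ by Gronwall's lemma. We apply (S3) to $\|\zeta\|_\infty\pm\zeta$ and use the conservation of mass. This shows that $\rho$ solves \eqref{KS} in the very weak sense. Since $\rho\nabla v$ is bounded in $L^2(\Om)$, it is a weak solution.

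The difference $d$ of two bounded weak solutions $\rho$ and $\tilde u$ satisfies
\[
\frac d{dt}\|d\|_2^2\le\|\nabla K*\rho\|_\infty^2\|d\|_2^2+\|\tilde u\|_n^2\,\|\nabla K*d\|_{\frac{2n}{n-2}}^2 .
\]
The last norm is at most $C\|d\|_2$ by the Hardy-Littlewood-Sobolev inequality, which proves uniqueness.
\end{proof}

Atoms will be detected by the following inequality.

\begin{lemma}\label{holder}
Let $\mu$ be a finite nonnegative measure with largest atom $\vartheta$, and let $a\in\R^n$. Then
\[
\big(\|\mu\|(\|\mu\|-\vartheta)\big)^{\frac n2}\le\omega_nE(\mu)\Big(2\|\mu\|\int|x-a|^2d\mu\Big)^{\frac{n-2}2}.
\]
\end{lemma}

\begin{proof}
We have $\iint_{x\ne y}d\mu\,d\mu=\|\mu\|^2-\sum_x\mu(\{x\})^2\ge\|\mu\|(\|\mu\|-\vartheta)$. By H\"older's inequality,
\[
\iint_{x\ne y}d\mu\,d\mu\le\big(\omega_nE(\mu)\big)^{\frac2n}\Big(\iint|x-y|^2d\mu\,d\mu\Big)^{1-\frac2n}.
\]
The last double integral is at most $2\|\mu\|\int|x-a|^2d\mu$.
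\end{proof}

\begin{lemma}\label{formation}
Under the hypotheses of Proposition \ref{prop}(ii), $\theta(t)\ge(1-\delta)m$ for all $t>T_0$.
\end{lemma}

\begin{proof}
The condition on $m$ says that $T_0<\frac{r^2}{2n}$. If the claim fails, then by (S1) there is $t\in(T_0,\frac{r^2}{2n})$ such that $\theta<(1-\delta)m$ on $[0,t]$. By \eqref{virial}, both $\int_0^tE(u)$ and $\int|x-a|^2du(\tau)$ for $\tau\le t$ are at most $mr^2+2nmt\le2mr^2$. Lemma \ref{holder} then gives
\[
E(u)\ge\frac{\delta^{n/2}m^2}{\omega_n(2r)^{n-2}}=\frac{2mr^2}{T_0}\qquad\text{on }[0,t].
\]
Integrating in time, we obtain the contradiction $t\le T_0$.
\end{proof}

\section{Dispersal of the density in the whole space}

In this section $\Om=\R^n$. By (S1), $\|\rho(t)\|$ decreases to a limit
\[
\kappa:=\lim_{t\to\infty}\|\rho(t)\|=m-\theta_\infty .
\]

Our key lemma says that the density cannot remain above a small level unless its interaction energy is much larger than its mass.

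\begin{lemma}\label{slaving}
There is $L_*=L_*(n,m)\in(0,1)$ such that for all $L\le L_*$ and $s<t$,
\[
\int_s^t\!\!\int_{\{\rho>2L\}}\rho\le\frac C{|\ln L|}\int_s^tE\big((\rho-4L)_+\big)+CL^{-\frac2n}\Big(\|(\rho(s)-L)_+\|+L(t-s)\Big).
\]
\end{lemma}

\begin{proof}
Put $\alpha:=1-\frac2n$, $\mu:=\|(\rho(s)-L)_+\|$ and $y(\xi):=\int_s^t\int_{\{\rho>\xi\}}\rho$. For $\Lambda>2L$ we take $\psi(\xi)=\xi^{\alpha-2}\one_{[L,\Lambda]}(\xi)$ in (S4). Then
\[
\Phi_\psi(r)\le\frac n2L^{-\frac2n}(r-L)_+,\qquad f_\psi(r)\le\frac1\alpha\min\{r,\Lambda\}^\alpha,\qquad g_\psi(r)\ge c\,r^{\frac\alpha2}\ \text{ for }r\in[2L,\Lambda].
\]
The Sobolev exponent is $\frac{2n}{n-2}=\frac2\alpha$. Therefore
\[
\|\nabla g_\psi(\rho)\|_2^2\ge c\Big(\int_{\{2L<\rho\le\Lambda\}}\rho\Big)^\alpha\ge c\,m^{\alpha-1}\int_{\{2L<\rho\le\Lambda\}}\rho .
\]
We split the right-hand side of (S4) at $\rho=2L$ and obtain
\[
y(2L)-y(\Lambda)\le C_1\Big(L^{-\frac2n}\mu+L^\alpha(t-s)+\Lambda^\alpha y(2L)\Big),
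\]
where $C_1=C_1(n,m)$ does not depend on $\Lambda$. We fix $\Lambda$ by $C_1\Lambda^\alpha=\frac12$. For $L<\frac\Lambda2$ this gives
\begin{equation}\label{low}
y(2L)\le2y(\Lambda)+2C_1L^{-\frac2n}\big(\mu+L(t-s)\big).
\end{equation}

Now let $\ell:=L^{2/n}$. If $L$ is small, then $\ell\ge8L$ and $\ln\frac\Lambda\ell\ge\frac1n|\ln L|\ge1$. The first inequality implies $\rho\one_{\{\rho>\ell\}}\le2(\rho-4L)_+$. By Lemma \ref{loglem},
\[
y(\Lambda)\ln\frac\Lambda\ell\le L^{-\frac2n}\mu+8C_0^2\int_s^tE\big((\rho-4L)_+\big).
\]
Inserting this into \eqref{low} completes the proof.
\end{proof}

Below a small level, the density is almost a supersolution of the heat equation, regardless of the shape of $\sigma$.

\begin{lemma}\label{duhamel}
Let $L>0$ and $s<t\le s+\frac1{2L}$. Put $M:=\|\min\{\rho(t),2L\}\|+2mL(t-s)$, so that $M\le2m$. Then
\[
\Big\|\big(G_{t-s}*\min\{\rho(s),L\}-\rho(t)\big)_+\Big\|\le C\Big(L(t-s)+L^{1-\frac1n}M^{\frac1n}\sqrt{t-s}\Big).
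\]
\end{lemma}

\begin{proof}
Let $\lambda$ and $w$ be as in (S3). For $\tau\in[s,t)$ we have $t-\tau\le\frac1{2\lambda(\tau)}$. We may thus apply (S3) on $[\tau,t]$ with initial level $\lambda(\tau)$ and $\zeta=1$, which gives $\|w(\tau)\|\le M$. By \eqref{field},
\[
\int w|\nabla v|\le m\big\||\nabla K|*w\big\|_\infty\le CL^{1-\frac1n}M^{\frac1n}.
\]
Let $\zeta_0\in C_c^\infty(\R^n)$ with $0\le\zeta_0\le1$, and take $\zeta(\tau):=G_{t-\tau}*\zeta_0$ in (S3). Since $|\nabla\zeta|\le C(t-\tau)^{-1/2}$, we obtain
\[
\int\zeta_0\big(G_{t-s}*w(s)-w(t)\big)\le CL^{1-\frac1n}M^{\frac1n}\sqrt{t-s}+2mL(t-s).
\]
The claim follows from $w(t)\le\rho(t)$ on taking the supremum over $\zeta_0$.
\end{proof}

These two lemmas determine the asymptotics of the density.

\begin{lemma}\label{heat}
We have $\|\rho(t)-\kappa G_t\|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
In this proof, constants may also depend on $\int|x|^2u_0$. Let $t$ be large, and put $T:=t^{8/9}$ and $L:=T^{-5/4}$. Choose $s_0\in[T,2T]$ and $s_1\in[3T,4T]$. By \eqref{virial} we have $\int_{s_0}^{s_1}E(u)\le CT$, so Lemma \ref{slaving} gives
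\[
\int_{s_0}^{s_1}\!\!\int_{\{\rho>2L\}}\rho\le\frac{CT}{\ln T}+CT^{\frac5{2n}}=o(T).
\]
Hence there is $s\in[T,4T]$ with $\int_{\{\rho(s)>2L\}}\rho(s)=o(1)$. The function $h:=G_{t-s}*\min\{\rho(s),2L\}$ then has mass $\kappa+o(1)$.

Since $Lt=T^{-1/8}\to0$, Lemma \ref{duhamel} applies with the level $2L$. As $L^{1-1/n}\le L^{1/2}$, it yields $\|(h-\rho(t))_+\|\le C(Lt+\sqrt{Lt})\to0$. Consequently,
\[
\|\rho(t)-h\|=\|\rho(t)\|-\|h\|+2\|(h-\rho(t))_+\|\to0 .
\]
Finally, $\int|x|\rho(s)\le C\sqrt T$ by \eqref{virial}, and therefore
\[
\big\|h-\|h\|G_t\big\|\le\|\nabla G_{t-s}\|\int|x|\rho(s)+m\|G_{t-s}-G_t\|\le C\sqrt{T/t}\to0 .\qedhere
\]
\end{proof}

In the whole space, a positive amount of mass always escapes.

\begin{lemma}\label{escape}
We have $\kappa>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{consistent}, for small times $\rho$ solves a linear parabolic equation with bounded drift. Hence $\rho(s_0)>0$ almost everywhere for some $s_0>0$. Given $L_0>0$, we define recursively
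\[
L_j:=4^{-nj}L_0,\qquad a_j:=\|\min\{\rho(s_j),L_j\}\|,\qquad r_j:=\Big(\frac{a_j}{L_j}\Big)^{\frac1n},\qquad s_{j+1}\in[s_j+2r_j^2,s_j+3r_j^2].
\]
By positivity of $\rho(s_0)$, we have $r_0\to\infty$ as $L_0\searrow0$.

Suppose that $r_j$ is large. Then $L_j(s_{j+1}-s_j)\le3a_jr_j^{2-n}\le\frac12$, so Lemma \ref{duhamel} applies. The function $h:=G_{s_{j+1}-s_j}*\min\{\rho(s_j),L_j\}$ has mass $a_j$ and satisfies $h\le a_j(8\pi r_j^2)^{-n/2}\le L_{j+1}$. Hence
\[
a_{j+1}\ge a_j-\|(h-\rho(s_{j+1}))_+\| .
\]
If $a_{j+1}\le a_j$, then the number $M$ in Lemma \ref{duhamel} is at most $2\cdot4^na_{j+1}+6ma_jr_j^{2-n}\le Ca_j$. The last norm is then at most $CL_jr_j^2=Ca_jr_j^{2-n}$. So in every case
\[
a_{j+1}\ge a_j\big(1-Cr_j^{2-n}\big).
\]
If $r_0$ is large enough, induction gives $a_{j+1}\ge\frac12a_j$ and $r_{j+1}\ge2r_j$ for all $j$. Thus $s_j\to\infty$, and $\kappa\ge a_0\prod_j(1-Cr_j^{2-n})>0$.
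\end{proof}

\section{Asymptotically complete coalescence in one point}

\subsection{The whole space}

Let $\Om=\R^n$. We subtract the dilute part of the density from $u$. In the second moment inequality for the remainder, Lemma \ref{slaving} absorbs the diffusion.

\begin{lemma}\label{variance}
There is $L_{**}=L_{**}(n,m)>0$ with the following property. Let $L\le L_{**}$, $\gamma\in(0,\frac14]$ and $s<t\le s+\frac\gamma L$. Let $\lambda$, $w$ and $z$ be as in (S3) with initial level $\lambda(s)=2L$, and put $V:=\int|x|^2dz$. Then
\[
V(t)+\int_s^tE(z)\le CV(s)+CL^{-\frac2n}\Big(\|(\rho(s)-L)_+\|+\gamma\Big).
\]
\end{lemma}

\begin{proof}
We have $2L\le\lambda\le4L$ on $[s,t]$. Subtracting (S3) with $\zeta=|x|^2$ from \eqref{virial} with $a=0$, we obtain
\[
[V]_s^t+\int_s^t\Big\{E(u)+2\int w\,x\cdot\nabla v\Big\}\le\int_s^t\Big\{2n\|\rho-w\|+\lambda V\Big\}.
\]
Since $u=w+z$ and $-x\cdot\nabla K(x)=|x|^{2-n}/\omega_n$,
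\begin{align*}
E(u)&=E(z)+E(w)-2\iint(x-y)\cdot\nabla K(x-y)\,w(x)\,dx\,dz(y),\\
2\int w\,x\cdot\nabla v&=-E(w)+2\iint x\cdot\nabla K(x-y)\,w(x)\,dx\,dz(y).
\end{align*}
The sum of these expressions is $E(z)-2\int y\cdot(\nabla K*w)(y)\,dz(y)$. By \eqref{field}, the modulus of the last integral is at most
\[
CL^{1-\frac1n}\sqrt V\le CL\big(V+L^{-\frac2n}\big).
\]

Moreover, $\rho-w\le\rho\one_{\{\rho>2L\}}$ and $(\rho-4L)_+\le z$. For small $L$, Lemma \ref{slaving} therefore gives
\[
2n\int_s^t\|\rho-w\|\le\frac12\int_s^tE(z)+CL^{-\frac2n}\Big(\|(\rho(s)-L)_+\|+\gamma\Big).
\]
Altogether,
\[
V(t)+\frac12\int_s^tE(z)\le V(s)+CL^{-\frac2n}\Big(\|(\rho(s)-L)_+\|+\gamma\Big)+CL\int_s^tV .
\]
Since $L(t-s)\le1$, the claim follows from Gronwall's lemma.
\end{proof}

We now choose the level to be of the order of the height of the heat kernel.

\begin{lemma}\label{coalesce}
As $t\to\infty$, we have $\theta(t)\to\theta_\infty$ and $\int|x|^2d\sigma(t)=o(t)$.
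\end{lemma}

\begin{proof}
For large $s$ put $L:=ms^{-n/2}$, so that $\kappa G_s\le L$ and $L^{-2/n}=m^{-2/n}s$. Let $w$, $z$ and $V$ be as in Lemma \ref{variance}. Both $\|(\rho(s)-L)_+\|$ and $\|w(s)-\kappa G_s\|$ are at most $\|\rho(s)-\kappa G_s\|$, so they tend to $0$ by Lemma \ref{heat}. After the substitution $x=\sqrt s\,y$, Fatou's lemma gives
\[
\liminf_{s\to\infty}\frac1s\int|x|^2w(s)\ge\kappa\int|y|^2G_1=2n\kappa .
\]
On the other hand, \eqref{virial} gives
\[
\int|x|^2du(s)\le\int|x|^2u_0+2n\int_0^s\|\rho\|=2n\kappa s+o(s).
\]
Hence $V(s)=o(s)$. Since $\sigma\le z$, this proves the second claim.

Fix $\gamma\in(0,\frac14]$. If $s$ is large enough, Lemma \ref{variance} now yields
\[
V(t)+\int_s^tE(z)\le C\gamma L^{-\frac2n}\qquad\text{for all }t\in\Big(s,s+\frac\gamma L\Big].
\]
The largest atom of $z$ is $\theta$, and $\theta\le\|\sigma\|\le\|z\|\le m$. Lemma \ref{holder} thus gives $(\|\sigma\|-\theta)^n\le CE(z)V^{\frac{n-2}2}$, and therefore
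\[
\int_s^{s+\gamma/L}(\|\sigma\|-\theta)^n\le C\big(\gamma L^{-\frac2n}\big)^{\frac n2}=C\gamma^{\frac n2-1}\cdot\frac\gamma L .
\]
So there are arbitrarily large times at which $(\|\sigma\|-\theta)^n\le C\gamma^{\frac n2-1}$. As $n\ge3$ and $\gamma$ is arbitrary, $\liminf_{t\to\infty}(\|\sigma(t)\|-\theta(t))=0$. Both functions are nondecreasing by (S1), so their limits agree.
\end{proof}

\subsection{Bounded convex domains}\label{secbounded}

Here we return to the approximate problems and estimate from below the probability that a diffusing cell is captured.

\begin{lemma}\label{absorb}
Let $\Om$ be bounded, and let $(\rho,\sigma)$ be the solution from Lemma \ref{exist}. If $\sigma(t_0)\ne0$ for some $t_0$, then $\|\rho(t)\|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $\kappa:=\lim_{t\to\infty}\|\rho(t)\|>0$, and put $\vartheta:=\frac12\|\sigma(t_0)\|$. Let $\delta\in(0,1)$, and let $s,t\in J$ with $t_0\le s<t-1$. For small $\eps$ in our sequence, monotonicity gives $\|\sigma_\eps\|\ge\vartheta$ and $\|\rho_\eps\|\ge\frac\kappa2$ on $[s,t]$. In this proof, constants may depend on $\vartheta$ and $\kappa$, but not on $\delta$, $s$, $t$ or $\eps$.

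Let $q$ solve the backward problem
\[
q_\tau+\Delta q+b_\eps\cdot\nabla q+(1-q)\,\eta_\eps*\sigma_\eps=0\ \text{ in }\Om\times(s,t),\qquad\partial_\nu q=0,\qquad q(t)=\delta .
\]
Then $\delta\le q\le1$, and
\[
\frac d{d\tau}\int\rho_\eps(1-q)=\int\rho_\eps(1-q)(\eta_\eps*\sigma_\eps-\beta_\eps)\le0 .
\]
Integrating from $\tau$ to $t$, we find
\begin{equation}\label{dual}
\int\rho_\eps(\tau)q(\tau)\le\|\rho_\eps(s)\|-\|\rho_\eps(t)\|+\delta m\qquad\text{for all }\tau\in[s,t].
\end{equation}

To bound the left-hand side from below, we consider $y:=-\ln q\ge0$, which solves
\[
y_\tau=-\Delta y+|\nabla y|^2-b_\eps\cdot\nabla y+(e^y-1)\,\eta_\eps*\sigma_\eps .
\]
Write $b_\eps=b^\rho+b^\sigma$ with $b^\rho:=F_\eps*\rho_\eps$ and $b^\sigma:=F_\eps*\sigma_\eps$. By Lemma \ref{kernel}(a) we have $\|b^\rho\|_2^2\le E(\rho_\eps)$, and an integration by parts gives
\[
-\int_\Om b^\sigma\cdot\nabla y=-\int_{\partial\Om}y\,b^\sigma\cdot\nu-\int_\Om y\,\eta_\eps*\sigma_\eps .
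\]
Since $e^y-1\ge y$, the function $Y:=\int_\Om y$ satisfies
\begin{equation}\label{nash}
Y'\ge\frac12\|\nabla y\|_2^2-\frac12E(\rho_\eps)-\int_{\partial\Om}y\,b^\sigma\cdot\nu .
\end{equation}

We next estimate the boundary term. For $\xi\in\bom$, the function $(x-\xi)\cdot\nu(x)$ takes values in $[0,\operatorname{diam}\Om]$, and its integral over $\partial\Om$ is $n|\Om|$. It is therefore at least $c$ on a set $\Gamma_\xi\subset\partial\Om$ of measure at least $c$. By Lemma \ref{kernel}(b), for small $\eps$ we have $-F_\eps(x-\xi)\cdot\nu\ge c\one_{\Gamma_\xi}$ on $\partial\Om$. The trace and Poincar\'e inequalities give $\int_{\Gamma_\xi}y\ge(cY-C\|\nabla y\|_2)_+$. Integrating in $\xi$ against $\sigma_\eps$, we obtain
\[
-\int_{\partial\Om}y\,b^\sigma\cdot\nu\ge c_1Y-C\|\nabla y\|_2
\]
with some $c_1>0$. Thus \eqref{nash} implies
\[
Y'\ge c_1Y+\frac14\|\nabla y\|_2^2-C\big(1+E(\rho_\eps)\big).
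\]

As $\Om$ is bounded, Lemma \ref{approxlem}(a) gives $\int_\tau^{\tau+1}E(\rho_\eps)\le C$ for all $\tau\ge0$. Integrating backward from $t$ therefore yields
\[
Y(\tau)+\frac14\int_\tau^te^{-c_1(r-\tau)}\|\nabla y(r)\|_2^2\,dr\le e^{-c_1(t-\tau)}|\Om|\ln\frac1\delta+C .
\]
Given $\delta$ and $s$, we choose $t$ so large that the first term on the right is at most $1$ for $\tau\in[s,s+1]$. Then $Y\le C$ on this interval and $\int_s^{s+1}\|\nabla y\|_2^2\le C$. By \eqref{pair}, it follows that $\int_s^{s+1}\int\rho_\eps y\le C_2$.

At some $\tau\in[s,s+1]$ we thus have $\int\rho_\eps y\le C_2$. The set $\{y\le4C_2/\kappa\}$ then carries a mass of at least $\frac\kappa4$ under $\rho_\eps(\tau)$, so
\[
\int\rho_\eps(\tau)q(\tau)\ge c_3:=\frac\kappa4e^{-4C_2/\kappa}.
\]
Letting $\eps\searrow0$ in \eqref{dual}, we conclude that $c_3\le\|\rho(s)\|-\kappa+\delta m$. This is false for large $s$ and small $\delta$.
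\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Proposition \ref{prop}]
Part (i) follows by applying Lemma \ref{consistent} finitely many times with $L=\|\tilde u\|_{L^\infty(\Om\times(0,T))}$. Part (ii) is Lemma \ref{formation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A two-phase solution exists by Lemma \ref{exist}. For any two-phase solution, Lemma \ref{escape} gives $\theta_\infty=m-\kappa<m$. Let $X(t)$ be the position of a largest atom of $u(t)$, with $X(t):=0$ if there is none. Since $\theta(t)\le\|\sigma(t)\|\le\theta_\infty$,
\[
\big\|u(t)-\theta_\infty\delta_{X(t)}-\kappa G_t\big\|\le\|\rho(t)-\kappa G_t\|+2\big(\theta_\infty-\theta(t)\big).
\]
The right-hand side tends to $0$ by Lemmas \ref{heat} and \ref{coalesce}. If $\theta_\infty=0$, then $X\equiv0$. Otherwise, the estimate $\theta(t)|X(t)|^2\le\int|x|^2d\sigma(t)=o(t)$ shows that $|X(t)|=o(\sqrt t)$. Finally, the singular part of $u(t_0)$ is bounded by $\sigma(t_0)$, whose mass is at most $\theta_\infty$.
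\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Let $(\rho,\sigma)$ be the solution from Lemma \ref{exist}, and suppose that $\sigma\not\equiv0$. Then $\|\rho(t)\|\to0$ by Lemma \ref{absorb}. Hence \eqref{virial} gives $\frac1t\int_0^tE(u)\to0$, so that $\liminf_{t\to\infty}E(u(t))=0$. The second moments of $u$ are bounded, and Lemma \ref{holder} therefore implies $\limsup_{t\to\infty}\theta(t)=m$. By (S1), $\theta(t)\to m$. If $X(t)$ is the position of a largest atom, then
\[
\|u(t)-m\delta_{X(t)}\|=2\big(m-\theta(t)\big)\to0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\footnotesize
\bibitem{BBP} M.~R. Bate, I.~A. Bonnell, N.~M. Price. Modelling accretion in protobinary systems. \emph{Mon. Not. R. Astron. Soc.} 277 (1995).
\bibitem{BCL} A.~L. Bertozzi, J.~A. Carrillo, T. Laurent. Blow-up in multidimensional aggregation equations with mildly singular interaction kernels. \emph{Nonlinearity} 22 (2009).
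\bibitem{Bi} P. Biler. Existence and nonexistence of solutions for a model of gravitational interaction of particles, III. \emph{Colloq. Math.} 68 (1995).
\bibitem{BN} P. Biler, T. Nadzieja. Existence and nonexistence of solutions for a model of gravitational interaction of particles, I. \emph{Colloq. Math.} 66 (1994).
\bibitem{BG} L. Boccardo, T. Gallou\"et. Non-linear elliptic and parabolic equations involving measure data. \emph{J. Funct. Anal.} 87 (1989).
\bibitem{CNNZ} T.~T. Cao, V.~T. Nguyen, N. Nouaili, H. Zaag. Nonradial blowup for the 3D Keller-Segel system. arXiv:2612.48098.
\bibitem{CGMN} C. Collot, T.-E. Ghoul, N. Masmoudi, V.~T. Nguyen. Collapsing-ring blowup solutions for the Keller-Segel system in three dimensions and higher. \emph{J. Funct. Anal.} 285 (2023).
\bibitem{DS} J. Dolbeault, C. Schmeiser. The two-dimensional Keller-Segel model after blow-up. \emph{Discrete Contin. Dyn. Syst.} 25 (2009).
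\bibitem{Fl} G. Fl\"uchter. Formation and behavior of Dirac singularities in the parabolic-elliptic Keller-Segel system in dimensions $n\ge3$. arXiv:2605.00110.
\bibitem{HMV} M.~A. Herrero, E. Medina, J.~J.~L. Vel\'azquez. Finite-time aggregation into a single point in a reaction-diffusion system. \emph{Nonlinearity} 10 (1997).
\bibitem{HNS} T.~Y. Hou, V.~T. Nguyen, P. Song. Axisymmetric type II blowup solutions to the three dimensional Keller-Segel system. arXiv:2502.19775.
\bibitem{HY} C.-Y. Hsieh, Y. Yu. Long-time dynamics of classical Patlak-Keller-Segel equation. arXiv:2009.01550.
\bibitem{JL} W. J\"ager, S. Luckhaus. On explosions of solutions to a system of partial differential equations modelling chemotaxis. \emph{Trans. Amer. Math. Soc.} 329 (1992).
\bibitem{KS} E.~F. Keller, L.~A. Segel. Initiation of slime mold aggregation viewed as an instability. \emph{J. Theor. Biol.} 26 (1970).
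\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, N.~N. Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., 1968.
\bibitem{LZ} Z. Li, T. Zhou. Nonradial stability of self-similar blowup to Keller-Segel equation in three dimensions. arXiv:2501.07073.
\bibitem{LSV} S. Luckhaus, Y. Sugiyama, J.~J.~L. Vel\'azquez. Measure valued solutions of the 2D Keller-Segel system. \emph{Arch. Ration. Mech. Anal.} 206 (2012).
\bibitem{Na} J. Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80 (1958).
\bibitem{Po} F. Poupaud. Diagonal defect measures, adhesion dynamics and Euler equation. \emph{Methods Appl. Anal.} 9 (2002).
\bibitem{SC} C. Sire, P.-H. Chavanis. Post-collapse dynamics of self-gravitating Brownian particles in $D$ dimensions. arXiv:cond-mat/0306406.
\bibitem{SW} Ph. Souplet, M. Winkler. Blow-up profiles for the parabolic-elliptic Keller-Segel system in dimensions $n\ge3$. \emph{Comm. Math. Phys.} 367 (2019).
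\bibitem{Ve} J.~J.~L. Vel\'azquez. Point dynamics in a singular limit of the Keller-Segel model 1: Motion of the concentration regions. \emph{SIAM J. Appl. Math.} 64 (2004).
\bibitem{Zh} A. Zhigun. Generalised global supersolutions with mass control for systems with taxis. arXiv:1806.06715.
\end{thebibliography}

\end{document}
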